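\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\title{A Linear-Time Approximation Scheme and a Constant-Factor Approximation for the Optimal Cut Graph of a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut graph of a graph embedded on a surface is a subgraph whose complement is a disk. For a weighted graph of size $n$ on a surface of Euler genus $g$, we compute a $(1+\eps)$-approximation of the shortest cut graph in time $2^{O(g)}\eps^{-(g+1)}n$. The previous scheme, due to Cohen-Addad and de Mesmay, takes time $f(\eps,g)n^3$, with a bound on $f$ that is at least doubly exponential in $1/\eps$. For unbounded genus, we give a $(2+\eps)$-approximation in polynomial time, improving on the ratio $O(\log^2 g)$ of Erickson and Har-Peled, and we prove that the problem is APX-hard.

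Both algorithms repeatedly improve a cut graph by discarding part or all of it and completing what is left with a tree. The validity of the completion is a determinant condition, which we handle by dynamic programming in an exterior algebra.
\end{abstract}

\section{Introduction}

Many algorithms for a graph drawn on a surface begin by cutting the surface open, so that planar methods can be applied. The same step appears in mesh parameterization and texture mapping, where the cut remains as a seam in the output. In both settings the cut should be short, and finding short decompositions has become a central topic in the computational topology of surfaces; see the survey~\cite{CdV}.

This article is about the most basic such decomposition. Let $G$ be an edge-weighted graph with $n$ vertices and edges, cellularly embedded on a surface $\Sigma$ of Euler genus $g$. A \emphdef{cut graph} is a subgraph of $G$ whose complement in $\Sigma$ is an open disk. Erickson and Har-Peled~\cite{EH} proved that finding a shortest one is NP-hard. They gave an exact algorithm running in time $n^{O(g)}$ and an $O(\log^2 g)$-approximation running in time $O(g^2n\log n)$, and asked for a constant-factor approximation. Cohen-Addad and de Mesmay~\cite{CM} obtained a $(1+\eps)$-approximation in time $f(\eps,g)n^3$. They reduce to a graph whose tree-width is bounded by an exponential in $1/\eps$, and then run a dynamic program that is exponential in the tree-width. They left open whether a constant factor, or even a PTAS, can be achieved in polynomial time. Later, Cohen-Addad, Colin de Verdi\`ere, Marx and de Mesmay~\cite{CCMM} proved that the exact problem is W[1]-hard when parameterized by $g$, even for unit lengths. To our knowledge, neither approximation result has been improved. The closest related result concerns a different problem: multicut with $t$ terminals has a scheme running in time $(g+t)^{O((g+t)^3)}(1/\eps)^{O(g+t)}n\log n$~\cite{CCM}.

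\paragraph{Our results.} Our main result is an approximation scheme that is linear in the size of the graph, single-exponential in the genus, and polynomial in $1/\eps$ on every fixed surface. All our algorithms are deterministic and work on orientable and non-orientable surfaces.

\begin{theorem}\label{T:main}
Let $G$ be a weighted graph of size $n$ cellularly embedded on a surface of Euler genus $g$, and let $0<\eps\le1$. A cut graph of length at most $1+\eps$ times the optimum can be computed in time $2^{O(g)}\eps^{-(g+1)}n$.
\end{theorem}

One would like to remove the exponential dependence on $g$ altogether. The next two theorems show that this is possible for any ratio above $2$, and impossible for ratios close to $1$ unless $\mathrm{P}=\mathrm{NP}$. They answer both approximability questions of~\cite{CM}.

\begin{theorem}\label{T:constant}
Let $k\ge2$ be an integer, $\rho_k=1+1/\lfloor\log_2k\rfloor$, and $0<\eps\le1$. A cut graph of length at most $2\rho_k+\eps$ times the optimum can be computed in time $(2g/\eps)^{O(k)}n$. In particular, for every fixed $\eps>0$ there is a $(2+\eps)$-approximation running in time $\poly(g)\,n$.
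\end{theorem}

\begin{theorem}\label{T:hard}
There is $\eps_0>0$ such that approximating the shortest cut graph within $1+\eps_0$ is NP-hard, even if $G$ is a wheel with unit lengths and $\Sigma$ is orientable.

Moreover, for every $\gamma>0$ there is $\eps>0$ with the following property. If a $(1+\eps)$-approximation can be computed in time $T(g)n^{O(1)}$, with $T$ nondecreasing, then satisfiable 3-CNF formulas with $N$ clauses can be distinguished in time $T(O(N))N^{O(1)}$ from those in which every assignment violates at least $\gamma N$ clauses.
\end{theorem}

Thus there is little room left in Theorem~\ref{T:main}. The dependence on $n$ is optimal. The exponent of $1/\eps$ must grow with $g$ unless $\mathrm{FPT}=\mathrm{W[1]}$, since $\eps=1/n$ solves the unit-length problem exactly. Finally, combine Theorem~\ref{T:hard} with Dinur's PCP theorem~\cite{Dinur}, which produces gap instances with $N(\log N)^{O(1)}$ clauses. It follows that for small fixed $\eps$ and any $0<c<1$, time $2^{O(g^{1-c})}n^{O(1)}$ is impossible unless 3SAT with $N$ clauses can be solved in time $2^{O(N^{1-c/2})}$. We state Theorem~\ref{T:hard} as a reduction because a refutation of the Exponential Time Hypothesis has recently been announced (see~\cite{DL,MIT}). None of our statements relies on that hypothesis.

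\paragraph{Our techniques.} We use neither spanners nor tree-width. Given any cut graph $H$, one round of the approximation scheme proceeds as follows.
\begin{enumerate}
\item Place $O(g/\eps)$ evenly spaced \emph{portals} on $H$.
\item Guess a set $Q$ of at most $g$ portals. Every cycle of an optimal cut graph meets $H$, so after short detours the optimum can be opened at such a set into a single tree.
\item Find a short tree which, when closed up at $Q$, generates the homology of $\Sigma$.
\item Extract a cut graph from this tree, and use it as the next $H$.
\end{enumerate}
The idea of opening a solution into trees at portals, and recovering them in the style of Dreyfus and Wagner~\cite{DW}, comes from the multicut scheme of~\cite{CCM}. That scheme enumerates the topology of the solution. We avoid any such enumeration, and never need to bound the number of crossings between $H$ and the optimum. The requirement in step~3 says that a determinant of order at most $2g$ is nonzero, so it is enough to keep $2^{O(g)}$ partial solutions at each vertex. This is the method of representative sets~\cite{Lovasz,BCKN,FLPS}, which we run inside Knuth's generalization of Dijkstra's algorithm~\cite{Knuth}.

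Theorem~\ref{T:constant} uses the same subroutine for local search: delete fewer than $k$ paths from $H$ and complete the rest. Exchanges of a single path were used in~\cite{EH} to describe optimal cut graphs. We show that an improving exchange exists whenever $H$ is far from optimal. The analysis adapts three tools from the Steiner tree problem: restricted components~\cite{BD}, the bound on the loss of a component~\cite{KZ}, and block exchange of bases~\cite{GM}, used much as in the local search of Traub and Zenklusen~\cite{TZ}. A cut graph has no terminals, and their role is played by portals near the points where $H$ meets the optimum.

For Theorem~\ref{T:hard}, we observe that cut graphs of embedded wheels encode the binary paint shop problem, which was proved APX-hard by Bonsma, Epping and Hochst\"attler~\cite{BEH}.

\paragraph{Organization of the paper.} Section~\ref{S:prelim} recalls homology and constructs portals and a first solution. Section~\ref{S:struct} proves the structure theorem. Section~\ref{S:algo} derives Theorem~\ref{T:main} from it, using a completion algorithm that is given in Section~\ref{S:dp}. Sections~\ref{S:local} and~\ref{S:hard} prove Theorems~\ref{T:constant} and~\ref{T:hard}.

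\section{Preliminaries}\label{S:prelim}

Graphs may have loops and multiple edges, and $n=|V(G)|+|E(G)|$. We work in the word RAM, and each edge $e$ has a nonnegative integer length $\ell(e)$ that fits in a word. The length of a shortest cut graph is denoted by $\OPT$. All vector spaces are over $\F$.

\paragraph{Graphs on surfaces.} We follow the terminology of~\cite{MT}. The surface $\Sigma$ is compact, connected and without boundary. We assume $g\ge1$, since on the sphere a single vertex is a cut graph. Euler's formula gives $g\le n$.

A \emphdef{chain} is a formal sum of edges, and $\partial z$ is the sum of the vertices of odd degree in the chain $z$. A walk is identified with the sum of its edges. The \emphdef{cycle space} $Z(H)$ of a subgraph $H$ consists of the chains $z$ in $H$ with $\partial z=0$. For a spanning tree $T$, we write $z_T(e)$ for the fundamental cycle of $e$, which is $0$ if $e\in T$. Every $z\in Z(G)$ equals $\sum_{e\in z}z_T(e)$.

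The homology group $H_1(\Sigma;\F)\cong\F^g$ is the quotient of $Z(G)$ by the boundaries of unions of faces. A \emphdef{signature} is a linear map $h$ from chains to $\F^g$ that sends each element of $Z(G)$ to its homology class. One can be computed in time $O(gn)$ from a tree-cotree decomposition~\cite{Eppstein,CEFN}, and we fix it from now on. A subgraph $H$ is \emphdef{full} if it is connected and $h(Z(H))=\F^g$. The following standard facts are all the topology that our algorithms need.

\begin{lemma}\label{L:topo}
\begin{enumerate}
\item[(a)] A subgraph $H$ is a cut graph if and only if it is connected and $h\colon Z(H)\to\F^g$ is an isomorphism. In that case $|E(H)|=|V(H)|-1+g$.
\item[(b)] Every full subgraph contains a cut graph of minimum degree at least two, which can be found in time $\poly(g)\,n$.
\item[(c)] Every cycle $z$ with $h(z)\neq0$ meets every cut graph. In particular, if $H$ and $C$ are cut graphs, every cycle of $C$ contains a vertex of $H$.
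\end{enumerate}
\end{lemma}

\begin{proof}
A subgraph $H$ has more than one face exactly when $Z(H)$ contains the nonzero boundary of a union of faces of $G$, that is, when $h$ is not injective on $Z(H)$. If $H$ has a single face which is a disk, then $H$ is connected and Euler's formula gives $\dim Z(H)=g$. Conversely, if $H$ is connected, has one face and satisfies $\dim Z(H)=g$, then this face has Euler characteristic $(2-g)-(1-g)=1$, so it is a disk. This proves~(a).

For (b), take a spanning tree of the subgraph, add $g$ edges whose fundamental cycles have independent classes, and repeatedly delete vertices of degree one. For (c), a cycle that avoids a cut graph lies in a disk, so its class is zero.
\end{proof}

From now on, the cut graphs maintained by our algorithms have minimum degree at least two. The vertices of degree at least three are called \emphdef{branch vertices}.

\paragraph{Portals and a first solution.} We use the following set of portals.

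\begin{lemma}\label{L:portals}
Given a cut graph $H$ of minimum degree at least two and $\delta>0$, one can compute in time $O(n)$ a set $P\subseteq V(H)$ of at most $2g+\ell(H)/\delta$ \emphdef{portals} that contains all branch vertices and has the following property. Every vertex $x$ of $H$ is joined, by a path in $H$ of length at most $\delta$, to a portal $p(x)$ that lies on every cycle of $H$ through $x$.
\end{lemma}

\begin{proof}
Since $\sum_v(\deg_H(v)-2)=2g-2$, there are at most $2g-2$ branch vertices. Make them portals; if there are none, make an arbitrary vertex a portal. These vertices divide $H$ into paths, possibly closed, whose inner vertices have degree two. Walk along each path, and make an inner vertex a portal whenever the length travelled since the previous portal exceeds $\delta$. This adds at most $\ell(H)/\delta$ portals. Let $p(x)=x$ if $x$ is a portal, and otherwise let $p(x)$ be the previous portal. A cycle through an inner vertex of one of the paths contains that whole path.
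\end{proof}

The first solution combines a way of finding a nearly shortest nontrivial cycle, from~\cite{EH}, with the greedy loops of~\cite{EW}.

\begin{lemma}\label{L:init}
A cut graph of length at most $15g\cdot\OPT$ can be computed in time $\poly(g)\,n$.
\end{lemma}

\begin{proof}
We compute four shortest path trees. Each takes linear time by Thorup's algorithm for undirected graphs with integer lengths~\cite{Thorup}, after contracting edges of length zero. Let $C$ be an optimal cut graph. For every spanning tree $T$ of $G$, all the classes $h(z_T(e))$ can be computed in time $O(gn)$, and those with $e\in E(C)$ span $\F^g$.

Take a shortest path tree from any root, and an edge $uv$ whose fundamental cycle has nonzero class. This cycle meets $C$, hence so does one of the two tree paths from the root to $u$ and to $v$. For each of these two paths $\pi$, let $T_\pi$ consist of $\pi$ and a shortest path forest grown from $V(\pi)$. For $e=xy$, put $D_\pi(e)=\dist(\pi,x)+\ell(e)+\dist(y,\pi)$. As $\pi$ is a shortest path, $\ell(z_{T_\pi}(e))\le2D_\pi(e)$. Choose $\pi$ and $e$ minimizing $D_\pi(e)$ subject to $h(z_{T_\pi}(e))\ne0$. If a path $\pi$ meets $C$, then $D_\pi\le3\,\OPT$ on all edges of $C$. The chosen cycle therefore has length at most $6\,\OPT$, and it meets $C$. Let $r$ be any of its vertices. Every vertex of $C$ is within distance $7\,\OPT$ of $r$.

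Now take a shortest path tree $T$ from $r$, and give each edge $e=xy$ the weight $\dist(r,x)+\ell(e)+\dist(y,r)$. Edges of $C$ have weight at most $15\,\OPT$. Repeat $g$ times: select a lightest edge $e$ for which $h(z_T(e))$ is independent of the classes selected so far. Some edge of $C$ is always eligible. The selected edges and the tree paths from their ends to $r$ thus form a full subgraph of length at most $15g\cdot\OPT$, and Lemma~\ref{L:topo}(b) applies.
\end{proof}

\section{Structure Theorem}\label{S:struct}

In this section we show that a nearly optimal solution is the image of a single tree attached to few portals. We first describe, in linear algebraic terms, when such a tree yields a solution.

We work in the space $\F^{V(G)}\oplus\F^g$, and identify each vertex with its basis vector. The \emphdef{parity} of a vector is the sum of its vertex coordinates. To a chain $z$ we associate the even vector
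\[\varphi(z)=\partial z+h(z).\]
For a nonempty subgraph $K$, let $W_K=\F^{V(K)}\oplus\F^g$, let $W_K^0$ be its subspace of even vectors, and let $\langle K\rangle\subseteq W_K^0$ be the span of the vectors $\varphi(e)$, $e\in E(K)$. The \emphdef{deficiency} of $K$ is
\[d(K)=\dim W_K/\langle K\rangle.\]
A nonempty vertex set $Q$ is viewed as a subgraph without edges, so $d(Q)=|Q|+g$. If $H$ is a cut graph, then by Lemma~\ref{L:topo}(a) the vectors $\varphi(e)$, $e\in E(H)$, are independent and form a basis of $W_H^0$. Thus $d(H)=1$.

A \emphdef{$K$-tree} is a finite rooted tree $\tau$ with the following additional data:
\begin{itemize}
\item a map to $G$ that sends nodes to vertices and edges to edges and preserves incidence, but need not be injective;
\item a nonempty finite set of \emphdef{marks}, each placed on a node whose image lies in $V(K)$. A node may carry several marks.
\end{itemize}
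The \emphdef{size} of $\tau$ is its number of edges. Its length $\ell(\tau)$ is the sum of the lengths of their images, with multiplicity. For a mark $m$, let $q(m)$ be the image of its node and $w_m$ the image of the path from that node to the root, and put
\[\xi(m)=q(m)+h(w_m)\in W_K.\]
We say that $\tau$ \emphdef{completes} $K$ if $\langle K\rangle$ and the vectors $\xi(m)$ together span $W_K$. Each $\xi(m)$ is odd, so this is equivalent to $\langle K\rangle$ and the sums $\xi(m)+\xi(m')$ spanning $W_K^0$. The sum $\xi(m)+\xi(m')$ equals $\varphi(w)$, where $w$ is the image of the path of $\tau$ between $m$ and $m'$. In particular, completion does not depend on the choice of the root.

\begin{lemma}\label{L:complete}
If $\tau$ completes $K$, then the union of $K$ and the image of $\tau$ is full.
\end{lemma}

\begin{proof}
Let $J$ be this union. Every vector of $W_K^0$ is $\varphi(z)$ for some chain $z$ in $J$. Applying this to $u+v$, for $u,v\in V(K)$, shows that $V(K)$ lies in one component of $J$. The image of $\tau$ is connected and meets $K$, so $J$ is connected. Applying it to $y\in\F^g$ gives $z\in Z(J)$ with $h(z)=y$.
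\end{proof}

Part (i) of the structure theorem is used for the approximation scheme, and part (ii) for the local search.

\begin{theorem}\label{T:struct}
Let $H$, $\delta$ and $P$ be as in Lemma~\ref{L:portals}.
\begin{enumerate}
\item[(i)] Some nonempty $Q\subseteq P$ with $|Q|\le g$ is completed by a $Q$-tree of length at most $\OPT+2g\delta$ and size at most $4gn$.
\item[(ii)] Some $Q\subseteq P$ with $|Q|\le 2g$ meets every cycle of $H$ and is completed by a $Q$-tree of length at most $\OPT+3g\delta$ and size at most $4gn$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be an optimal cut graph and $X=V(C)\cap V(H)$. By Lemma~\ref{L:topo}(c), the edges of $C$ with no end in $X$ form a forest. Extend it to a spanning tree $T$ of $C$. Exactly $g$ edges of $C$ are not in $T$, and they can be written $e_i=x_iu_i$ with $x_i\in X$.

Starting from $T$, attach for each $i$ a new leaf $x_i'$ to $u_i$. Map $x_i'$ to $x_i$, and map the new edge to $e_i$. The resulting tree has length $\OPT$. At each of the two nodes $x_i$ and $x_i'$, attach a new copy of the path from $x_i$ to $p(x_i)$, and put marks $m_i$ and $m_i'$ on the far ends of these copies. Choose any root, call the result $\tau$, and let $Q=\{p(x_1),\dots,p(x_g)\}$. Then $\ell(\tau)\le\OPT+2g\delta$.

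The two copies of the path cancel in the walk from $m_i$ to $m'_i$, so
\[\xi(m_i)+\xi(m_i')=h(z_T(e_i)).\]
By Lemma~\ref{L:topo}(a), these $g$ vectors span $\F^g$. Every $q\in Q$ is the image of some mark $m$, so $q=\xi(m)+h(w_m)$ also lies in the span of the vectors $\xi$. Hence $\tau$ completes $Q$.

For (ii), exchange the roles of $C$ and $H$ in the first paragraph. This gives vertices $y_1,\dots,y_g\in X$ that meet every cycle of $H$. By Lemma~\ref{L:portals}, the portals $p(y_j)$ also meet every cycle of $H$. For each $j$, attach to the node $y_j$ of $T$ a copy of the path to $p(y_j)$, mark its far end, and add $p(y_j)$ to $Q$. The length grows by at most $g\delta$, and the new tree completes the new $Q$ for the same reason as before. In both cases the size is at most $n+3gn\le4gn$.
\end{proof}

\section{Algorithm}\label{S:algo}

The structure theorem reduces our problem to completing subgraphs of small deficiency. The following result, proved in Section~\ref{S:dp}, does this.

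\begin{theorem}\label{T:dp}
There is an algorithm that takes a subgraph $K$ of deficiency $d$ and numbers $L>0$ and $0<\eta\le1$, runs in time $2^{O(d)}n+\poly(g)\,n/\eta$, and either fails or returns a full subgraph $J$. If $K$ is completed by a $K$-tree $\tau$ of size at most $4gn$ and length at most $2L$, then the algorithm does not fail, and
\[\ell(J)\le\ell(K)+\ell(\tau)+\eta L.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\eta=\eps/3$, and start with the cut graph $H$ of Lemma~\ref{L:init}. We perform $t=1+\lceil\log_3(10g)\rceil$ rounds, stopping early if $\ell(H)=0$. With $L=\ell(H)$, a round consists of the following steps.
\begin{enumerate}
\item Compute the portals $P$ of $H$ for $\delta=\eta L/(4g)$.
\item For every nonempty $Q\subseteq P$ with $|Q|\le g$, apply Theorem~\ref{T:dp} to $K=Q$ with parameters $L$ and $\eta/2$.
\item Replace $H$ by a cut graph contained in the shortest subgraph returned, using Lemma~\ref{L:topo}(b).
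\end{enumerate}
By Theorem~\ref{T:struct}(i), one of the sets $Q$ is completed by a tree of size at most $4gn$ and length at most $\OPT+\eta L/2\le2L$. The new cut graph therefore has length at most $\OPT+\eta L$. After $t$ rounds, the length is at most
\[\frac{\OPT}{1-\eta}+15g\,\eta^t\,\OPT\le\Bigl(1+\frac\eps2\Bigr)\OPT+\frac{5g\eps}{3^{t-1}}\,\OPT\le(1+\eps)\,\OPT.\]

It remains to bound the running time. We have $|P|\le2g+4g/\eta\le6g/\eta$. The inequality $\sum_{j\le g}\binom Nj\le(\mathrm{e}N/g)^g$, valid for $N\ge g$, shows that a round examines at most $(17/\eta)^g$ sets. Each has deficiency at most $2g$ and is handled in time $2^{O(g)}n/\eta$. The total over all rounds is $2^{O(g)}\eps^{-(g+1)}n$.
\end{proof}

\section{Computing completions for bounded deficiency}\label{S:dp}

We now prove Theorem~\ref{T:dp}. We assign to each $K$-tree a value in a space of dimension $2^d$, and show that it suffices to keep, at each vertex, trees whose values are linearly independent.

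\subsection{The value of a tree}

Let $\overline W=W_K/\langle K\rangle$, and let a bar denote the projection to $\overline W$. Parity is well defined on $\overline W$; we denote it by $\mathrm{par}$. To compute in $\overline W$, choose a rooted spanning tree in each component of $K$. Modulo $\langle K\rangle$, a vertex of $K$ equals the root of its component plus the signature of the tree path to that root. This identifies $\overline W$ with $\F^{c}\oplus\bigl(\F^g/h(Z(K))\bigr)$, where $c$ is the number of components. So in time $\poly(d+g)\,n$ we obtain a basis $t_1,\dots,t_d$ of $\overline W$ and the coordinates of $\bar q$ and $\overline{h(e)}$ for all $q\in V(K)$ and $e\in E(G)$.

The exterior algebra of $\overline W$ over $\F$ is the commutative algebra
\[\Lambda=\F[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2),\]
of dimension $2^d$. Every element of $\overline W$ has square zero in $\Lambda$, so every linear map $\overline W\to\overline W$ extends to an algebra endomorphism of $\Lambda$. The product of $d$ elements of $\overline W$ is their determinant times $\Omega=t_1\cdots t_d$. For an edge $e$, let $A_e\colon\Lambda\to\Lambda$ be the extension of the linear map $w\mapsto w+\mathrm{par}(w)\,\overline{h(e)}$.

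The \emphdef{value} of a $K$-tree is
\[\omega(\tau)=\prod_{m}\overline{\xi(m)}\in\Lambda,\]
where $m$ ranges over its marks. It is homogeneous, of degree equal to the number of marks. Call a $K$-tree \emphdef{trim} if every node lies on the path from some mark to the root. A tree of value $\Omega$ completes $K$. Conversely, if $\tau$ completes $K$, we can keep $d$ marks whose vectors form a basis of $\overline W$ and delete the nodes that are not on their paths to the root. This gives a trim tree of value $\Omega$, of no greater length or size.

A tree is \emph{rooted at $v$} if the image of its root is $v$. Consider the following three constructions.
\begin{itemize}
\item \emph{Leaf.} A single node mapped to $q\in V(K)$, with one mark. Its value is $\bar q$.
\item \emph{Extension.} Given $\tau$ rooted at $u$ and an edge $e=uv$, add a new root mapped to $v$, joined to the old root by an edge mapped to $e$. Each $\xi(m)$ is odd and increases by $h(e)$, so the new value is $A_e(\omega(\tau))$.
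\item \emph{Merge.} Given $\tau$ and $\tau'$ rooted at the same vertex, take disjoint copies and identify their roots. The new value is $\omega(\tau)\,\omega(\tau')$.
\end{itemize}
These constructions generate all trim trees. Indeed, count the marks on the root together with the children of the root. If the count is at least two, the tree is a merge of two trim trees, each with fewer edges and marks in total. If it is one, the tree is a leaf or an extension of a trim tree.

\subsection{Dynamic programming}

Put $\mu=\eta L/(4gn)$ and $b=\lceil12gn/\eta\rceil$. Define rounded lengths $\hat\ell(e)=\lceil\ell(e)/\mu\rceil$, and call $\hat\ell(\tau)$ the \emphdef{key} of a tree $\tau$. The algorithm maintains a priority queue of trees and, for each vertex $v$, a list $\mathcal B_v$ of \emph{accepted} trees rooted at $v$. Trees of key greater than $b$ are never inserted in the queue. Initially, the lists are empty and the queue contains all leaves. While the queue is not empty, do the following.
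\begin{enumerate}
\item Extract a tree $\sigma$ of minimum key, say rooted at $v$.
\item If $\omega(\sigma)$ lies in the span of the values of the trees in $\mathcal B_v$, discard $\sigma$.
\item Otherwise, add $\sigma$ to $\mathcal B_v$. Insert in the queue its extensions along all edges at $v$, and its merges with all trees in $\mathcal B_v$, including itself.
\end{enumerate}
Each list contains at most $2^d$ trees, so the process terminates. An inserted tree has key at least that of the tree just extracted, so the keys of extracted trees never decrease.

\begin{lemma}\label{L:represent}
At termination, for every trim tree $\tau$ rooted at $v$ with $\hat\ell(\tau)\le b$,
\[\omega(\tau)\in\mathrm{span}\{\omega(\sigma):\sigma\in\mathcal B_v,\ \hat\ell(\sigma)\le\hat\ell(\tau)\}.\]
\end{lemma}

\begin{proof}
The claim holds for every tree that was inserted in the queue. Indeed, such a tree was either accepted, or discarded because of trees that were extracted earlier and hence have no greater key. This covers the leaves, and we continue by induction on the construction of $\tau$.

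Suppose that $\tau$ extends $\tau_1$ along $e$. By induction, $\omega(\tau_1)=\sum_i\omega(\sigma_i)$ for accepted trees $\sigma_i$ rooted at the same vertex as $\tau_1$, with $\hat\ell(\sigma_i)\le\hat\ell(\tau_1)$. Since $A_e$ is linear, $\omega(\tau)$ is the sum of the values of the extensions of the $\sigma_i$ along $e$. These extensions have key at most $\hat\ell(\tau)\le b$, so they were inserted. The claim holds for each of them, and hence for $\tau$.

Suppose that $\tau$ is the merge of $\tau_1$ and $\tau_2$. Write $\omega(\tau_1)=\sum_i\omega(\sigma_i)$ and $\omega(\tau_2)=\sum_j\omega(\sigma'_j)$ in the same way. Then $\omega(\tau)=\sum_{i,j}\omega(\sigma_i)\,\omega(\sigma'_j)$. The merge of $\sigma_i$ and $\sigma_j'$ has key at most $\hat\ell(\tau)$, and it was inserted when the later of the two was accepted. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dp}]
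Run the algorithm above. If no accepted tree has value $\Omega$, fail. Otherwise, let $\sigma$ be one of minimum key, and return the union $J$ of $K$ and the image of $\sigma$. It is full by Lemma~\ref{L:complete}.

Let $\tau$ be as in the statement. We may assume that it is trim and has value $\Omega$. Its key is at most $2L/\mu+4gn\le b$. By Lemma~\ref{L:represent}, $\Omega$ is a sum of values of accepted trees of key at most $\hat\ell(\tau)$. These values are homogeneous, and $\Omega$ is the only nonzero homogeneous element of degree $d$, so one of them equals $\Omega$. Hence $\sigma$ exists, and
\[\ell(\sigma)\le\mu\,\hat\ell(\sigma)\le\mu\,\hat\ell(\tau)\le\ell(\tau)+4gn\mu=\ell(\tau)+\eta L.\]

For the running time, store a tree as its key, its value, the image of its root, and the construction that produced it, with pointers to the accepted trees used. There are at most $n+\sum_v2^d(\deg(v)+2^d)=2^{O(d)}n$ insertions. Computing a value and testing membership in a span take time $2^{O(d)}$. The keys are integers in $[0,b]$ and are extracted in nondecreasing order, so an array of buckets~\cite{Dial} implements the queue in constant time per operation, plus $O(b)$ in total. Finally, the image of $\sigma$ is found by following pointers, visiting each accepted tree at most once.
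\end{proof}

\section{A constant-factor approximation}\label{S:local}

To obtain polynomial time, we keep most of the current cut graph, so that the deficiency of the subgraph to be completed is at most $k$.

Let $H$, $\delta$ and $P$ be as in Lemma~\ref{L:portals}. A \emphdef{strand} is a path of $H$ with at least one edge, possibly closed, whose ends are portals and whose inner vertices have degree two in $H$. A strand is determined by its first half-edge and its last portal, so there are at most $|P|(2|P|+2g)$ strands. For a set $S$ of edge-disjoint strands, let $H\setminus S$ be obtained by deleting their edges and inner vertices. Deleting a strand removes one more edge than it removes vertices, and the vectors $\varphi(e)$, $e\in E(H)$, are independent. Therefore
\[d(H\setminus S)=|S|+1.\]

We need the theorem of Borchers and Du on $k$-restricted Steiner trees, in the special case where the host graph is a tree.

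\begin{theorem}[\cite{BD}]\label{T:BD}
Let $\tau$ be a tree with nonnegative edge lengths, let $M$ be a set of at least two of its nodes, and let $k\ge2$. There are sets $M_1,M_2,\ldots\subseteq M$ of size at most $k$ that form a connected hypergraph on $M$, such that the minimal subtrees $\tau_i$ containing $M_i$ satisfy $\sum_i\ell(\tau_i)\le\rho_k\,\ell(\tau)$.
\end{theorem}

The next proposition says that the pieces of an optimal solution can replace, between them, half of $H$.

\begin{proposition}\label{P:exchange}
There are at most $3g$ pairs $(S_i,\tau_i)$ with the following properties. Each $S_i$ is a set of at most $k-1$ edge-disjoint strands, each $\tau_i$ is an $(H\setminus S_i)$-tree of size at most $4gn$ that completes $H\setminus S_i$, and
\[\sum_i\ell(S_i)\ge\frac{\ell(H)}2,\qquad\sum_i\ell(\tau_i)\le\rho_k(\OPT+3g\delta).\]
\end{proposition}

\begin{proof}
Let $Q$ and $\tau$ be given by Theorem~\ref{T:struct}(ii), and let $N\subseteq P$ consist of $Q$ and the branch vertices of $H$. The set $N$ divides $H$ into edge-disjoint strands, which we call \emph{segments}. They are the edges of a multigraph $H_N$ on $N$, which has $|N|-1+g$ edges. The vectors $\varphi(s)$ of the segments are independent and lie in $W_N^0$, so they form a basis of $W_N^0$.

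\emph{Step 1: the segments to be exchanged.} Since $Q$ meets every cycle of $H$, the graph $H_N-Q$ is a forest. Root each of its components. A vertex $v\in N\setminus Q$ has degree at least three in $H_N$, so we can choose two segments at $v$, each leading to a child of $v$ or to $Q$. The pairs chosen for different vertices are disjoint. Let $F$ contain a shortest segment from each pair, so that $\ell(F)\le\ell(H)/2$. Following these segments from any vertex, we descend in the forest until we reach $Q$. Thus $(N,F)$ is a forest with exactly one vertex of $Q$ in each component.

Let $B$ be the set of segments not in $F$. Then $\ell(B)\ge\ell(H)/2$, and
\[|B|=(|N|-1+g)-(|N|-|Q|)=|Q|-1+g=\dim W_Q^0.\]
In particular $|B|\le3g$. Let $\pi\colon W_N^0\to\F^B$ give the coordinates on $B$ in the basis of segments. A nonzero vector in the kernel of $\pi$ is $\varphi(z)$, where $z$ is the sum of a nonempty subset of $F$. Then $\partial z$ contains two vertices of one component of $(N,F)$, so it contains a vertex outside $Q$, and $\varphi(z)\notin W_Q^0$. Hence $\pi$ is injective on $W_Q^0$. By the dimension count, it restricts to an isomorphism $W_Q^0\to\F^B$.

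\emph{Step 2: the trees.} Apply Theorem~\ref{T:BD} to $\tau$ and its set of marks. For this purpose, marks that share a node are regarded as distinct leaves attached by edges of length zero. We obtain sets $M_i$ of at most $k$ marks and subtrees $\tau_i$ of $\tau$, of total length at most $\rho_k(\OPT+3g\delta)$. Give $\tau_i$ the marks $M_i$ and any root, and fix $m_i\in M_i$. Recall that the sum $\xi(m)+\xi(m')$ for $m,m'\in M_i$ is the same in $\tau$ and in $\tau_i$.

Since $\tau$ completes $Q$ and the hypergraph is connected, the vectors $\xi(m_i)+\xi(m)$, over all $i$ and $m\in M_i\setminus\{m_i\}$, span $W_Q^0$. Extract a basis from them, and partition it into sets $D_i$ according to the index $i$. Then $|D_i|\le k-1$. Discard the indices with $D_i=\emptyset$; at most $|B|\le 3g$ indices remain.

\emph{Step 3: the exchange.} Form the square matrix whose rows are the images under $\pi$ of this basis and whose columns are indexed by $B$. By Step~1 its determinant is nonzero. By the Laplace expansion along the row blocks $D_i$, the determinant is the sum, over all partitions of $B$ into sets $S_i$ with $|S_i|=|D_i|$, of the product of the $D_i\times S_i$ minors. So for some partition all these minors are nonzero. For this partition, $\sum_i\ell(S_i)=\ell(B)\ge\ell(H)/2$.

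Fix $i$ and let $K=H\setminus S_i$. As $Q\subseteq N\subseteq V(K)$, the tree $\tau_i$ is a $K$-tree. The space $\langle K\rangle$ contains $\varphi(s)$ for every segment $s\notin S_i$. Since the $D_i\times S_i$ minor is nonzero, these vectors and $D_i$ span $W_N^0$. Finally, every vertex of $K$ is joined to $N$ by a path in $K$, so $W_N^0+\langle K\rangle=W_K^0$. Thus $\tau_i$ completes $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constant}]
Let $\eta=\eps/(120g)$, and start with the cut graph $H$ of Lemma~\ref{L:init}. While $L=\ell(H)$ is positive, perform the following round.
\begin{enumerate}
\item Compute the portals $P$ of $H$ for $\delta=\eta L$.
\item For every set $S$ of at most $k-1$ edge-disjoint strands, apply Theorem~\ref{T:dp} to $H\setminus S$ with parameters $L$ and $\eta$.
\item If some returned subgraph has length at most $(1-\eta)L$, replace $H$ by a cut graph inside it, using Lemma~\ref{L:topo}(b). Otherwise stop.
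\end{enumerate}

We claim that the algorithm does not stop while $L>(2\rho_k+\eps)\OPT$. Since $\rho_k\le2$ and $\eps\le1$, Proposition~\ref{P:exchange} then gives
\[\sum_i\bigl(\ell(S_i)-\ell(\tau_i)\bigr)\ge\frac L2-\frac{\rho_kL}{2\rho_k+\eps}-6g\eta L\ge\frac{\eps L}{10}-\frac{\eps L}{20}=6g\eta L.\]
There are at most $3g$ terms, so $\ell(S_i)-\ell(\tau_i)\ge2\eta L$ for some $i$. In particular $\ell(\tau_i)\le L$. For $S=S_i$, Theorem~\ref{T:dp} returns a full subgraph of length at most $L-\ell(S_i)+\ell(\tau_i)+\eta L\le(1-\eta)L$. This proves the claim.

The initial length is at most $15g\cdot\OPT$, so there are $O(\eta^{-1}\log(2g))$ rounds. As $|P|=O(g/\eps)$, each round examines $(2g/\eps)^{O(k)}$ sets $S$, and each call has deficiency at most $k$. The total time is $(2g/\eps)^{O(k)}n$. For the ratio $2+\eps$, take $k=2^{\lceil4/\eps\rceil}$ and replace $\eps$ by $\eps/2$.
\end{proof}

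\section{Hardness of approximation}\label{S:hard}

In this section, a \emphdef{word} is a cyclic sequence in which every letter occurs exactly twice. A \emphdef{painting} colors one occurrence of each letter black and the other white. Its \emphdef{cost} is the number of cyclically consecutive pairs with different colors, and $\ps(w)$ is the minimum cost of a painting of $w$. This is the cyclic version of the binary paint shop problem, whose hardness and connection with cut problems are known~\cite{BEH,GKNSS}. We include a short reduction from Max-Cut because we need it to have linear size.

The construction is split into three lemmas, in which all transformations take polynomial time. Let $u(Y)$ be the minimum number of uncut edges over all bipartitions of a graph $Y$.

\begin{lemma}\label{L:word}
From a connected loopless graph $Y$ with $\nu\ge2$ vertices and maximum degree at most three, one can construct a word $w$ with at most $6\nu$ letters such that every painting of cost at most $\ps(w)+2\Delta$ yields a bipartition of $Y$ with at most $u(Y)+\Delta$ uncut edges.
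\end{lemma}

\begin{proof}
Take two copies of $Y$, and join the two copies of each vertex $v$ by $4-\deg(v)$ parallel edges. The resulting graph $Y'$ is connected and 4-regular, with $2\nu$ vertices and $4\nu$ edges. Using opposite optimal bipartitions in the two copies shows that $u(Y')=2u(Y)$.

The vertex sequence of an Euler tour of $Y'$ is a word whose consecutive pairs correspond to the edges of $Y'$. Label the two occurrences of each letter by $0$ and $1$. Paintings correspond to maps $x\colon V(Y')\to\F$, where the occurrence of $v$ with label $i$ gets the color $x(v)+i$.

Consider a consecutive pair, corresponding to an edge $e$. If the two labels differ, the pair costs $0$ when $x$ cuts $e$, and $1$ otherwise. If the labels agree, insert $yy$ between the two occurrences, where $y$ is a new letter. With the best painting of $y$, the three resulting pairs cost $1$ when $x$ cuts $e$, and $2$ otherwise.

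Let $w$ be the word obtained after all $t\le4\nu$ insertions. The cheapest painting of $w$ that extends $x$ costs $t$ plus the number of edges of $Y'$ not cut by $x$. So $\ps(w)=t+2u(Y)$, and a painting of cost at most $\ps(w)+2\Delta$ leaves at most $2u(Y)+2\Delta$ edges of $Y'$ uncut. Keep the better of the two copies of $Y$.
\end{proof}

Given a word $w$ with $m$ letters, label the sides of a $2m$-gon by $w$, and glue the two sides of each letter with opposite directions. This gives a closed orientable surface $\Sigma_w$, on which the sides form a connected graph $R_w$ with $m$ edges and one face.

\begin{lemma}\label{L:onevertex}
Every word $w$ with $m$ letters can be extended, by inserting at most $m$ new letters, to a word $w'$ such that $R_{w'}$ has one vertex and $\ps(w')=\ps(w)$. Restricting a painting of $w'$ to $w$ does not increase its cost.
\end{lemma}

\begin{proof}
If $R_w$ has more than one vertex, some edge $a$ has distinct ends. The gluing reverses directions, so the corners of the polygon that follow the two occurrences of $a$ lie at these two different vertices. Insert a new letter $x$ immediately after each occurrence of $a$. A vertex is a cyclic sequence of corners. The insertion opens the cyclic sequences of the two ends of $a$, and gluing the two sides $x$ joins them into one. The number of vertices thus drops by one. It is initially at most $m+1$, so $m$ insertions suffice.

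Painting each occurrence of $x$ like the preceding occurrence of $a$ does not change the cost, and deleting letters never increases it. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{L:wheel}
Let $w$ be a word with $m\ge2$ letters such that $R_w$ has one vertex. Then $\Sigma_w$ has Euler genus $m$, and carries a cellularly embedded wheel with $2m+1$ vertices for which, with unit lengths,
\[\OPT=2m+\ps(w)/2.\]
Every cut graph of length at most $\OPT+\Delta$ yields a painting of cost at most $\ps(w)+2\Delta$.
\end{lemma}

\begin{proof}
Euler's formula for $R_w$ gives $g=m$, and the $m$ loops of $R_w$ form a homology basis. Inside the polygon, draw a smaller $2m$-gon, the \emph{rim}, and join each of its vertices to the corresponding corner by a \emph{spoke}. All corners are the same point of $\Sigma_w$, the \emph{hub}. The rim and the spokes form a wheel $G$; the edges of $R_w$ are not part of it. The faces of $G$ are the interior of the rim and, for each letter, two quadrilaterals glued along a side. So the embedding is cellular.

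The rim edges correspond to the occurrences in $w$. The triangle formed by a rim edge and its two spokes is homologous to the loop of its letter, and these triangles generate $Z(G)$. We may therefore use the signature that is zero on the spokes and sends each rim edge to the basis vector of its letter.

In a painting of cost $c$, the black rim edges form $c/2$ disjoint paths, which cover $m+c/2$ vertices. These $m$ edges and the spokes at the covered vertices form a full subgraph with $2m+c/2$ edges. Hence $\OPT\le2m+\ps(w)/2$.

Conversely, let $H$ be a cut graph. Being full, it contains a rim edge of every letter. It also contains the hub, since the only cycle avoiding the hub is the rim, whose class is zero. For each letter, color one of its rim edges in $H$ black and the other occurrence white, and let $c$ be the cost of this painting. Then $|V(H)|\ge1+m+c/2$, so Lemma~\ref{L:topo}(a) gives
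\[|E(H)|=|V(H)|-1+m\ge2m+c/2.\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
Max-3SAT L-reduces to Max-Cut in graphs of maximum degree three~\cite{PY,AK}. That is, there are constants $\alpha,\beta>0$ and a polynomial-time map from formulas with $N$ clauses to such graphs $Y$ with two properties. First, the maximum cut of $Y$ has at most $\alpha N$ edges. Second, a cut within $\Delta$ edges of the maximum yields, in polynomial time, an assignment within $\beta\Delta$ clauses of the optimum. Delete the isolated vertices of $Y$. A connected graph with $\nu\ge2$ vertices has a cut with at least $\nu-1\ge\nu/2$ edges, so $Y$ has at most $2\alpha N$ vertices.

Apply Lemmas~\ref{L:word}, \ref{L:onevertex} and~\ref{L:wheel} to each component of $Y$. A component with $\nu$ vertices gives a wheel of size $O(\nu)$ on an orientable surface of Euler genus $m\le12\nu$. A painting costs at most $2m$, so $\OPT\le3m\le36\nu$. A $(1+\eps)$-approximate cut graph therefore yields a cut of the component within $36\eps\nu$ edges of the maximum.

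Combining the components, we obtain an assignment within $72\alpha\beta\eps N$ clauses of the optimum. For $\eps<\gamma/(72\alpha\beta)$, this distinguishes the two kinds of formulas, and it uses $O(N)$ instances of genus and size $O(N)$. This proves the second assertion. The first follows, since by the PCP theorem the gap problem is NP-hard for some $\gamma>0$.
\end{proof}

\paragraph{Open problems.} We have not determined the best ratio achievable in polynomial time: the threshold lies between $1+\eps_0$ and $2$. Our factor $2$ comes from the forest $F$ in Proposition~\ref{P:exchange}, which is never exchanged. For Steiner trees, non-oblivious local search overcomes the analogous loss and reaches $\ln4+\eps$~\cite{TZ}, but its potential function refers to a fixed set of terminals, which is not available here. It also remains open whether the exponent $g+1$ of $1/\eps$ in Theorem~\ref{T:main} can be made sublinear in $g$.

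\end{document}
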